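# A short proof of Dunkl's transition formula for hyperoctahedral harmonics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunkl's explicit basis of $B_N$-invariant spherical harmonics rests on a closed formula for a transition matrix between two bases of symmetric polynomials. He found the formula experimentally and proved it by a double induction and a five-case verification. We derive it directly, without induction, by writing down the dual basis: each coordinate of a symmetric polynomial $f$ is a single coefficient of $(y_1-y_2)f/(y_1+\dots+y_N)^{d+1}$. We also give short proofs of the other three theorems of Dunkl's paper, including the Gram determinant and the evaluation at $(1,\dots,1)$.

## 1. Introduction

### The theorem

Fix $N\ge2$. A partition is a weakly decreasing $N$-tuple of nonnegative integers, and $\mathcal P_n$ is the set of partitions with sum $n$. Let $\Lambda_n$ be the space of real symmetric polynomials in $y_1,\dots,y_N$ that are homogeneous of degree $n$. It has the basis $\{m_\lambda:\lambda\in\mathcal P_n\}$, where $m_\lambda$ is the sum of $y^\alpha$ over the distinct rearrangements $\alpha$ of $\lambda$.

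Call a partition *flat* if its first two entries are equal. Put

$$
p=y_1+\dots+y_N,\qquad d(\mu)=\mu_1-\mu_2,\qquad \bar\mu=(\mu_2,\mu_2,\mu_3,\dots,\mu_N).
$$

Then $\bar\mu$ is flat, and $\mu$ is determined by $d(\mu)$ and $\bar\mu$. Dunkl's *modified monomial functions* are

$$
\widetilde m_\mu=p^{\,d(\mu)}\,m_{\bar\mu}.
$$

Write $s=y_2+\dots+y_N$ and

$$
\mu'=(\mu_2,\mu_3,\dots,\mu_N),\qquad \mu''=(\mu_2-1,\mu_3,\dots,\mu_N).
$$

Square brackets denote coefficient extraction, and $|\rho|$ is the sum of the entries of $\rho$. For an integer vector $\rho=(\rho_2,\dots,\rho_N)$ and a partition $\lambda$, put

$$
\left\langle{\rho\atop\lambda'}\right\rangle
=[y_2^{\rho_2}\cdots y_N^{\rho_N}]\;s^{|\rho|-|\lambda'|}\,m_{\lambda'}(y_2,\dots,y_N),
$$

with value $0$ if $|\rho|<|\lambda'|$. This is Dunkl's bracket. It is the sum of the multinomial coefficients $\binom{|\rho|-|\lambda'|}{\rho-\beta}$ over the distinct rearrangements $\beta$ of $\lambda'$, and it is unchanged if $\rho$ is sorted. We set $\binom ad=0$ when $a<d$.

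**Theorem 1** (Dunkl [1, Theorem 1 and Proposition 3]). *The $\widetilde m_\mu$ with $\mu\in\mathcal P_n$ form a basis of $\Lambda_n$. For $\lambda\in\mathcal P_n$, the coefficients in $m_\lambda=\sum_{\mu}B(\mu,\lambda)\,\widetilde m_\mu$ are*

$$
B(\mu,\lambda)=(-1)^{\lambda_1-\mu_1}\left\{
\binom{\lambda_1-\mu_2}{\mu_1-\mu_2}\left\langle{\mu'\atop\lambda'}\right\rangle
+\binom{\lambda_1-\mu_2-1}{\mu_1-\mu_2}\left\langle{\mu''\atop\lambda'}\right\rangle
\right\}.\tag{1}
$$

There is no restriction relating $n$ and $N$. Taking $N\ge n$ gives the formula for all partitions of $n$.

### Previous work

The only earlier proof of (1) that I know is Dunkl's. He postulated the formula from computer algebra and known formulas for $N=3$, and verified it in four stages:

1. He proves identities for brackets of contiguous partitions.
2. He derives two recurrences for $B$.
3. He shows by a double induction that these recurrences, with triangularity and a normalization, characterize $B$.
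4. He checks in five cases that the right side of (1) satisfies them.

For the analogous problem of symmetric polynomials annihilated by $\sum_i\partial/\partial y_i$, see Liptrap [5] and Mishnyakov and Tselousov [7]. Those constructions use different bases.

### What is new

We prove a formula for the coordinates of an arbitrary symmetric polynomial. Work in the ring of formal Laurent series in $y_1^{-1}$ with coefficients in $\mathbb R[y_2,\dots,y_N]$. In this ring $p=y_1(1+s/y_1)$ is invertible.

**Theorem A.** *The $\widetilde m_\mu$ with $\mu\in\mathcal P_n$ form a basis of $\Lambda_n$, and the coefficient of $\widetilde m_\mu$ in any $f\in\Lambda_n$ is*

$$
L_\mu(f)=[y^{\bar\mu}]\;\frac{(y_1-y_2)\,f}{p^{\,d(\mu)+1}}.
$$

Formula (1) is the case $f=m_\lambda$, and its two terms come from the two terms of $y_1-y_2$. Section 2 contains the whole proof of Theorems A and 1. It uses only the binomial series and antisymmetry. None of the four stages above is needed, and (1) need not be known in advance.

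Sections 3 and 4 reprove Dunkl's other three theorems, with his numbering. Those statements are his, and we indicate which parts of the proofs are new. No result of [1] is assumed.

Two classical ideas lie behind Theorem A. Multiplying by an alternating polynomial before extracting a coefficient is the device of Frobenius's character formula [6, §I.7]. Inverting a matrix by coefficient extraction is familiar from Lagrange inversion and Egorychev's method [4].

## 2. Proof of Theorems A and 1

For $d\in\mathbb Z$ let $K_d=(y_1-y_2)\,p^{-d-1}$. For $d\ge0$, the binomial series for $(y_1+s)^{-d-1}$ gives

$$
K_d=\sum_{r\ge0}(-1)^r\,y_1^{-d-r}\left\{\binom{d+r}{d}s^r+\binom{d+r-1}{d}\,y_2\,s^{r-1}\right\},\tag{2}
$$

where the second summand is absent for $r=0$.

In every monomial of (2), the exponent of $y_1$ is at most $-d$ and the other exponents are nonnegative. Hence, for $d\ge0$ and any partition $\tau$,

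$$
[y^\tau]\,K_d\,y^\alpha\ne0
\quad\Longrightarrow\quad
\alpha_1\ \ge\ \tau_1+d\ \ge\ \tau_1\ \ge\ \tau_i\ \ge\ \alpha_i\quad\text{for all }i\ge2.\tag{3}
$$

In particular, $\alpha_1$ is then a largest entry of $\alpha$.

**Proof of Theorem A.** Since $\dim\Lambda_n=\#\mathcal P_n$, it suffices to show that $L_\mu(\widetilde m_\nu)=\delta_{\mu\nu}$. With $\tau=\bar\mu$ and $d=d(\mu)-d(\nu)$, we have

$$
L_\mu(\widetilde m_\nu)=[y^{\tau}]\,K_d\,m_{\bar\nu}.
$$

If $d<0$, then $K_d\,m_{\bar\nu}$ is a polynomial that is antisymmetric in $y_1,y_2$. Since $\tau_1=\tau_2$, its coefficient of $y^\tau$ is zero.

If $d\ge0$, suppose that a monomial $y^\alpha$ of $m_{\bar\nu}$ contributes. Since $\bar\nu$ is flat, the largest entry of $\alpha$ occurs at least twice, so $\alpha_1=\alpha_i$ for some $i\ge2$. Now (3) forces $d=0$ and $\alpha_1=\tau_1$. Thus only the term $r=0$ of (2) is involved. That term is $1$, so $\alpha=\tau$, and hence $\bar\nu=\bar\mu$ and $\nu=\mu$. Conversely, when $\nu=\mu$ the monomial $y^\tau$ contributes $1$. ∎

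**Proof of Theorem 1.** By Theorem A, $B(\mu,\lambda)=[y^{\bar\mu}]\,K_d\,m_\lambda$ with $d=\mu_1-\mu_2$. By (3), only monomials of $m_\lambda$ with $\alpha_1=\lambda_1$ contribute. So we may replace $m_\lambda$ by their sum, which is $y_1^{\lambda_1}m_{\lambda'}(y_2,\dots,y_N)$.

Extracting the coefficient of $y_1^{\mu_2}$ selects the term

$$
r=\lambda_1-\mu_1=|\mu'|-|\lambda'|
$$

of (2). If $r<0$, both sides of (1) are zero. Otherwise

$$
B(\mu,\lambda)=(-1)^r\,[y_2^{\mu_2}\cdots y_N^{\mu_N}]\left\{\binom{d+r}{d}s^r+\binom{d+r-1}{d}y_2s^{r-1}\right\}m_{\lambda'}.
$$

Since $d+r=\lambda_1-\mu_2$, this is (1). ∎

**Example.** For $\mu=(3,2,1)$ and $\lambda=(5,1,0)$ we have $d=1$ and $r=2$. Thus $B(\mu,\lambda)=[y_2^2y_3]\,(3s^2+2y_2s)\,s=9+4=13$, as in the table in [1].

**Triangularity.** For $\lambda,\mu\in\mathcal P_n$, write $\mu\preceq\lambda$ if $\lambda_i\le\mu_i$ for all $i\ge2$. If $B(\mu,\lambda)\ne0$, then by (3) some rearrangement of $\lambda'$ is entrywise at most $\mu'$. Sorting preserves entrywise inequalities, so $\mu\preceq\lambda$. Formula (1) also gives $B(\mu,\mu)=1$. Hence $B$ is a unitriangular integer matrix.

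## 3. The harmonic basis and its Gram determinant

Fix $\kappa\ge0$, and put $b=\kappa+\tfrac12$ and $y_i=x_i^2$. Then $\Lambda_n$ is the space of homogeneous polynomials of degree $2n$ in $x$ that are invariant under the group $B_N$ of permutations and sign changes. On these polynomials Dunkl's Laplacian is

$$
\Delta_\kappa=\sum_i\Big(\partial_{x_i}^2+\frac{2\kappa}{x_i}\partial_{x_i}\Big)=4T,
\qquad T=\sum_i\big(y_i\partial_{y_i}^2+b\,\partial_{y_i}\big).
$$

Its kernel in $\Lambda_n$ is the space $\mathbb H^B_{2n}$ of invariant harmonics.

Let $\mathcal F_n$ be the set of flat partitions in $\mathcal P_n$, and let $\varepsilon=(1,0,\dots,0)$. The map $\nu\mapsto\nu+\varepsilon$ is a bijection from $\mathcal P_{n-1}$ to $\mathcal P_n\setminus\mathcal F_n$, and $p\,\widetilde m_\nu=\widetilde m_{\nu+\varepsilon}$.

Write $(b)_r=b(b+1)\cdots(b+r-1)$, $(b)_\alpha=\prod_i(b)_{\alpha_i}$, $\alpha!=\prod_i\alpha_i!$ and $1^N=(1,\dots,1)$. Dunkl's polynomials are

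$$
h_\mu=2^{-n}\sum_{\lambda\in\mathcal P_n}\frac{B(\mu,\lambda)}{w_\lambda}\,m_\lambda
\quad(\mu\in\mathcal P_n),
\qquad w_\lambda=\lambda!\,(b)_\lambda\,m_\lambda(1^N).\tag{4}
$$

Define an inner product by $(y^\alpha,y^\beta)=\delta_{\alpha\beta}\,\alpha!\,(b)_\alpha$. Dunkl's pairing on $\Lambda_n$ is $\langle f,g\rangle_h=4^n(f,g)$. The operator $y_i\partial_{y_i}^2+b\partial_{y_i}$ sends $y_i^r$ to $r(b+r-1)y_i^{r-1}$, so it is adjoint to multiplication by $y_i$. Thus

$$
(Tf,g)=(f,pg).\tag{5}
$$

Put $H_\mu=2^nh_\mu$. Since $(m_\lambda,m_\nu)=\delta_{\lambda\nu}w_\lambda$, we have $(H_\mu,m_\lambda)=B(\mu,\lambda)=L_\mu(m_\lambda)$. Therefore

$$
(H_\mu,\widetilde m_\nu)=\delta_{\mu\nu}.\tag{6}
$$

This duality is implicit in Dunkl's construction of $h_\mu$ from a reproducing kernel.

**Theorem 2** (Dunkl). *If $\mu$ is flat, then $\Delta_\kappa h_\mu=0$. Otherwise $\Delta_\kappa h_\mu=2h_{\mu-\varepsilon}$. The $h_\mu$ with $\mu\in\mathcal F_n$ form a basis of $\mathbb H^B_{2n}$.*

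**Proof.** By (5) and (6), $(TH_\mu,\widetilde m_\nu)=\delta_{\mu,\nu+\varepsilon}$. So $TH_\mu=0$ for flat $\mu$, and $TH_\mu=H_{\mu-\varepsilon}$ otherwise. The latter images are linearly independent, which identifies the kernel. Finally use $\Delta_\kappa=4T$ and $H_\mu=2^{|\mu|}h_\mu$. ∎

Dunkl computes the Gram determinant by a sequence of orthogonal projections along the harmonic decomposition. We replace this by one application of Jacobi's complementary minor identity: for an invertible matrix $G$ and a set $I$ of indices,

$$
\det G_{I,I}=\det G\cdot\det\big((G^{-1})_{I^c,I^c}\big).
$$

**Theorem 3** (Dunkl). *Let $D_n=\prod_{\lambda\in\mathcal P_n}w_\lambda^{-1}$. For $n\ge1$,*

$$
\det\big(\langle h_\lambda,h_\mu\rangle_h\big)_{\lambda,\mu\in\mathcal F_n}
=\frac{D_n}{D_{n-1}}\prod_{i=1}^n\big(i\,(2n-i-1+Nb)\big)^{\#\mathcal F_{n-i}}.\tag{7}
$$

**Proof.** Let $G_n$ be the matrix with entries $\langle h_\lambda,h_\mu\rangle_h=(H_\lambda,H_\mu)$, indexed by all of $\mathcal P_n$. By (4), $G_n=B\operatorname{diag}(w_\lambda^{-1})B^{\mathsf T}$, so $\det G_n=D_n$. By (6), the Gram matrix of the $\widetilde m_\mu$ for $(\cdot,\cdot)$ is $G_n^{-1}$.

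The principal submatrix of $G_n^{-1}$ on the non-flat partitions has entries

$$
(p\,\widetilde m_\rho,\,p\,\widetilde m_\nu)=(\widetilde m_\rho,\,T(p\,\widetilde m_\nu)),\qquad \rho,\nu\in\mathcal P_{n-1}.
$$

It therefore equals $G_{n-1}^{-1}M$, where $M$ is the matrix of $f\mapsto T(pf)$ in the basis $\{\widetilde m_\nu\}$ of $\Lambda_{n-1}$. By Jacobi's identity, the left side of (7) is $(D_n/D_{n-1})\det M$.

Let $i=d(\nu)+1$, so that $\bar\nu\in\mathcal F_{n-i}$. The product rule and Euler's identity give

$$
\begin{aligned}
T(p\,\widetilde m_\nu)=T(p^i m_{\bar\nu})
&=\big(i(i-1+Nb)+2i(n-i)\big)\,p^{i-1}m_{\bar\nu}+p^i\,Tm_{\bar\nu}\\
&=i\,(2n-i-1+Nb)\,\widetilde m_\nu+p^i\,Tm_{\bar\nu}.
\end{aligned}
$$

The last term is a combination of $\widetilde m_\rho$ with $d(\rho)\ge i>d(\nu)$. So $M$ is triangular when the basis is ordered by $d$, and its determinant is the product in (7). ∎

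Let $\langle\cdot,\cdot\rangle_S$ be the inner product for the probability measure on the unit sphere with density proportional to $\prod_i|x_i|^{2\kappa}$. For $f,g\in\mathbb H^B_{2n}$ there is the standard relation

$$
\langle f,g\rangle_h=4^n(Nb)_{2n}\,\langle f,g\rangle_S
$$

([2, Theorem 3.8] or [3, Theorem 5.2.4]). So the Gram determinant on the sphere is (7) divided by $\big(4^n(Nb)_{2n}\big)^{\#\mathcal F_n}$. We use this relation nowhere else.

## 4. The value at $(1,\dots,1)$

**Theorem 4** (Dunkl). *Let $n\ge2$, $\lambda\in\mathcal F_n$ and $k=\lambda_1+\lceil n/2\rceil$. Put $Q(b)=(b)_{k-1}\prod_{i\ge2}(b)_{\lambda_i}$. Then*

$$
h_\lambda(1^N)=\frac{2^{-n}}{Q(b)}
\sum_{\substack{\lambda\preceq\mu\\ \mu_1\ge k}}\frac{B(\lambda,\mu)}{\mu!}
\sum_{j=k}^{\mu_1}
\frac{(-1)^{j-k}\prod_{i\ge2}(1-j+\mu_i)_{\lambda_i-\mu_i}}{(j-k)!\,(\mu_1-j)!\,(b+j-1)}.
$$

The cases $n<2$ are trivial, since $h_0=1$ and $\mathcal F_1$ is empty.

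The substance of the theorem is the estimate $h_\lambda(1^N)=O(b^{-3n/2})$ as $b\to\infty$. Dunkl obtains it from a vanishing lemma for symmetric polynomials in the parts of $\mu$ and a lemma on the Laurent coefficients of $1/(b)_r$. We obtain it by centring a generating function, as in the central limit theorem. The final partial fraction step is his.

**Proof.** Extend $L_\lambda$ to symmetric formal power series by applying it to the part of degree $n$. Since $\lambda$ is flat, Theorem A gives $L_\lambda(pf)=0$ for every symmetric $f$. Hence $L_\lambda(e^{-p}f)=L_\lambda(f)$. Put

$$
F(z)=\sum_{r\ge0}\frac{(bz)^r}{r!\,(b)_r},\qquad C(z)=e^{-z}F(z)=\sum_{r\ge0}c_rz^r.
$$

By (4),

$$
(2b)^nh_\lambda(1^N)=L_\lambda\Big(\prod_iF(y_i)\Big)=L_\lambda\Big(\prod_iC(y_i)\Big)
=\sum_{\mu\in\mathcal P_n}B(\lambda,\mu)\prod_ic_{\mu_i}.\tag{8}
$$

The equation $zF''+bF'=bF$ becomes $z(C''+2C'+C)+bC'=0$. Thus $c_0=1$, $c_1=0$, and

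$$
(r+1)(r+b)\,c_{r+1}=-2r\,c_r-c_{r-1}\qquad(r\ge1).
$$

By induction, $c_r=O(b^{-r/2})$ for each fixed $r$. So (8) gives $h_\lambda(1^N)=O(b^{-3n/2})$.

Now $\deg Q=n+\lceil n/2\rceil-1<3n/2$. Hence the rational function

$$
2^nQ(b)\,h_\lambda(1^N)=\sum_{\lambda\preceq\mu}\frac{B(\lambda,\mu)}{\mu!}\,
\frac{(b)_{k-1}}{(b)_{\mu_1}}\prod_{i\ge2}(b+\mu_i)_{\lambda_i-\mu_i}
$$

vanishes at infinity, so it is the sum of its principal parts. The terms with $\mu_1<k$ are polynomials and have no poles. For $\mu_1\ge k$, the quotient

$$
\frac{(b)_{k-1}}{(b)_{\mu_1}}=\prod_{j=k}^{\mu_1}\frac1{b+j-1}
$$

has simple poles at $b=1-j$ for $k\le j\le\mu_1$, with residues $(-1)^{j-k}/\big((j-k)!\,(\mu_1-j)!\big)$. Summing the principal parts gives the formula. ∎
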